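\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem{prz}[tw]{Example}
\newcommand{\BR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Semilinear elliptic systems with general measure data\\ and the sharp form of Stampacchia's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the system $-\Delta u=f(x,u)+\mu$ in an arbitrary bounded open set, with $f$ satisfying the angle condition. We prove existence for a class of bounded measures which contains all diffuse measures and is optimal for doubling growth conditions. The solutions belong to $W^{1,q}_0$ for all $q<d/(d-1)$. If $f$ is monotone and independent of $x$, we show that $f(u)$ belongs to the Lorentz space $L^{1,2}$, and we find the best constant in the estimate. This space cannot be improved. In particular, $f(u)$ need not be locally integrable, even if $\mu\in L^1$ and $-f$ is the gradient of a smooth convex function.
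\end{abstract}

\noindent{\small{\em Key words:} semilinear elliptic systems, measure data, angle condition, Lorentz spaces.}

\section{Introduction}

Let $\Omega\subset\BR^d$, $d\ge2$, be a bounded open set and let $\mu$ be a bounded $\BR^n$-valued measure on $\Omega$. This paper is concerned with the system
\begin{equation}\label{P}
-\Delta u=f(x,u)+\mu\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
where $f:\Omega\times\BR^n\to\BR^n$ is measurable. We write $f(u)=f(\cdot,u)$ and $\bar f(x,r)=\sup_{|y|\le r}|f(x,y)|$. Klimsiak \cite{K} studied (\ref{P}) under the following assumptions (see Section 2 for the terminology):
\begin{enumerate}
\item[(A1)] $\mu$ is diffuse,
\item[(A2)] $\bar f(\cdot,r)\in qL^1_{loc}$ for every $r\ge0$,
\item[(A3)] $f(x,\cdot)$ is continuous for a.e. $x$,
\item[(A4)] $\la f(x,y),y\ra\le0$ for a.e. $x$ and all $y$ (the angle condition).
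\end{enumerate}
Extending results of Orsina and Ponce \cite{OP}, he proved \cite[Theorem 3.5]{K} that there is a solution in the space $\dot H^1_{loc}(\Omega)$ of functions having a fine gradient. It is unique if $f$ is \emph{monotone}, that is, if $\la f(x,y)-f(x,y'),y-y'\ra\le0$. Sobolev regularity is obtained in \cite{K} only when $f(u)\in L^1$, and it is left open there whether $f(u)$ is always integrable.

Much more is known for $n=1$. Then Stampacchia's estimate
\begin{equation}\label{St}
\|f(u)\|_{L^1}\le\|\mu\|
\end{equation}
holds \cite{S,BS}, and the non-diffuse measures for which (\ref{P}) is solvable are well understood \cite{BP,V,BMP,K2}. That theory rests on (\ref{St}) and on sub- and supersolutions. For systems, $L^1$ estimates have been obtained under additional structure, such as a sign condition in each coordinate \cite{OP,K} or, for linear $f$, comparability of the eigenvalues \cite{A}.

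Our first result removes (A1). Let $R$ be the Green operator of $-\Delta$ in $\Omega$. We only assume that
\begin{enumerate}
\item[(A1$'$)] for some bounded diffuse measure $\nu\ge0$,
\[
\int_{\{R|\mu|>R\nu\}}\bar f(x,R|\mu|(x))\,dx<\infty .
\]
\end{enumerate}
If $\mu$ is diffuse, this holds trivially with $\nu=|\mu|$. We prove (Theorem \ref{main}) that under (A1$'$) and (A2)--(A4) there is a solution whose truncations belong to $H^1_0(\Omega)$ and which lies in $W^{1,q}_0(\Omega)$ for all $q<d/(d-1)$. This range is optimal already for $f=0$.

Condition (A1$'$) is modelled on the scalar description of good measures as admissible measures plus integrable functions (see \cite{K2}). It reduces solvability to a scalar question. Suppose that $G$ satisfies a doubling condition. Then (\ref{P}) is solvable for all $f$ growing at most like $G(x,|y|)$ if and only if the equation $-\Delta v+G(x,v)=|\mu_c|$ is solvable, where $\mu_c$ is the concentrated part of $\mu$ (Theorem \ref{scalar}). For monotone $f$ the doubling condition is not needed. In general it cannot be dropped (Example \ref{spiral}), but solvability of the scalar equation with datum $c|\mu_c|$ for some $c>1$ always suffices.

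Our second result identifies what replaces (\ref{St}) for systems. If $f$ is monotone and independent of $x$, then (Theorem \ref{lorentz})
\begin{equation}\label{L12}
\int_\Omega\int_\Omega\min\{|f(u(x))|,|f(u(x'))|\}^2\,dx\,dx'\le\|\mu\|^2 .
\end{equation}
With the product $|f(u(x))|\,|f(u(x'))|$ as the integrand, this would be (\ref{St}). As it stands, it says that $f(u)$ belongs to the Lorentz space $L^{1,2}$. The constant is sharp. For $n\ge2$ no smaller rearrangement invariant class contains all the functions $f(u)$, even if $\mu\in L^1$ and $-f$ is the gradient of a smooth convex function (Theorem \ref{optimal}). In particular, the question raised in \cite{K} has a negative answer. If either hypothesis on $f$ is omitted, then $f(u)$ has no integrability at all (Example \ref{none}).

The proofs are analytic. The use of radial truncations as test functions for systems is classical \cite{L,DHM}, and our comparison lemma is a form of Kato's inequality. For (\ref{L12}) we build a monotone test map by repeatedly adding a multiple of $-f$ and capping the result. A single cap gives a weak type $(1,1)$ bound, somewhat as the obstacle problem does for Riesz transforms in \cite{OSS}.

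\section{Preliminary results}

Functions and measures may be vector valued, $|\cdot|$ is the Euclidean norm, and $\|\mu\|=|\mu|(\Omega)$. Unless indicated otherwise, integrals are over $\Omega$ and inequalities hold a.e. We put $\hat y=y/|y|$, $\hat0=0$, and $T_k(y)=\min\{|y|,k\}\hat y$. The map $(y,k)\mapsto T_k(y)$ is Lipschitz for $k\ge0$. If $T_k(u)\in H^1_0(\Omega)$ for all $k$, then $\nabla u$ is defined as $\nabla T_k(u)$ on $\{|u|\le k\}$. Elements of $\VV=H^1_0(\Omega)\cap L^\infty(\Omega)$ are taken quasi-continuous.

By cap we denote the capacity associated with $H^1_0(\Omega)$. A measure is \emph{diffuse} if it does not charge sets of zero capacity. Every bounded measure splits as $\mu=\mu_d+\mu_c$, with $\mu_d$ diffuse and $\mu_c$ carried by a set of zero capacity. We write $W\in qL^1_{loc}$ if for each compact $K\subset\Omega$ there are open sets $U$ of arbitrarily small capacity such that $W\in L^1(K\setminus U)$.

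Let $\mathsf G$ be the Green function of $\Omega$, let $R\sigma=\int\mathsf G(\cdot,y)\,\sigma(dy)$, and let $\PP$ be the set of potentials $R\sigma$ of bounded measures $\sigma\ge0$. We use the following known facts \cite{S,DMOP}. The operator $R$ maps bounded measures continuously into $W^{1,q}_0(\Omega)$, $q<d/(d-1)$, and hence compactly into $L^1$. Each $z=R\sigma\in\PP$ is lower semicontinuous, quasi-continuous and finite q.e., and $T_k(z)$ is a superharmonic element of $H^1_0(\Omega)$. If a scalar $v\in\VV$ equals a constant $v_\infty$ on $\{z>k\}$ for some $k$, then
\begin{equation}\label{ren}
\int\nabla z\cdot\nabla v=\int v\,d\sigma_d+v_\infty\|\sigma_c\| .
\end{equation}
Taking $v=T_k(z)$ we get $\mbox{cap}(z>k)\le\|\sigma\|/k$ and
\begin{equation}\label{asy}
\int_{\{z<k\}}|\nabla z|^2=k\|\sigma_c\|+o(k),\qquad k\to\infty .
\end{equation}
In particular, (A2) implies that $\bar f(\cdot,C+z)\in qL^1_{loc}$ for $C\ge0$ and $z\in\PP$.

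Let $\DD$ be the linear space of measurable functions $w$ with the following property: for each $\ve>0$ there are a constant $C$ and a measure $\nu\ge0$ such that $\|\nu\|\le\ve$ and $|w|\le C+R\nu$. It plays the role of the class (FD) of \cite{K}.

\begin{lm}\label{classD}
If $\nu$ is bounded and diffuse, then $R\nu\in\DD$. If $\mu$ is bounded, then $R|\mu|-|R\mu|\in\DD$.
\end{lm}
\begin{proof}
We may assume that $\nu\ge0$. Let $\nu_k$ be the restriction of $\nu$ to the closed set $\{R\nu\le k\}$. By the maximum principle $R\nu_k\le k$, and $\|\nu-\nu_k\|\to\nu(R\nu=\infty)=0$. This proves the first claim.

For the second, choose finitely many unit vectors $e_i$ and restrictions $\sigma_i$ of $|\mu|$ to disjoint compact sets so that $\nu=|\mu-\sum e_i\sigma_i|$ has mass at most $\ve$. Then
\[
R|\mu|-|R\mu|\le2R\nu+\sum R\sigma_i-\Big|\sum e_iR\sigma_i\Big| .
\]
At each point all but one of the $R\sigma_i$ are below a fixed constant, so the last difference is bounded.
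\end{proof}

\begin{df}
Let $F\in qL^1_{loc}$. A measurable $u:\Omega\to\BR^n$ \emph{solves the problem} $(F,\mu)$ if
\begin{enumerate}
\item[(a)] $T_k(u)\in H^1_0(\Omega)$ for all $k>0$,
\item[(b)] $u-R\mu\in\DD$,
\item[(c)] for every $v\in\VV$ such that $u$ is bounded on $\{v\ne0\}$ and $|F||v|\in L^1$,
\[
\int\nabla u\cdot\nabla v=\int\la F,v\ra+\int\la v,d\mu_d\ra .
\]
\end{enumerate}
We call $u$ a \emph{solution of} (\ref{P}) if it solves $(f(u),\mu)$.
\end{df}

Condition (b) says that the singularities of $u$ are those produced by $\mu_c$. Together with (A2) it implies that $f(u)\in qL^1_{loc}$. We compare this definition with that of \cite{K} in Remark \ref{compare}.

\begin{lm}\label{test}
Let $v\in\VV$, $z\in\PP$ and $|F|\le W\in qL^1_{loc}$, with $\la F,v\ra^+\in L^1$. Let $\xi$ be square integrable on $\{v\ne0\}$ and let $\sigma$ be bounded and diffuse. Suppose that
\begin{equation}\label{id}
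\int\xi\cdot\nabla v'=\int\la F,v'\ra+\int\la v',d\sigma\ra
\end{equation}
for all $v'\in\VV$ such that $\{v'\ne0\}$ is a subset of $\{v\ne0\}$ on which $z$ is bounded and $W$ is integrable. Then $\la F,v\ra\in L^1$ and {\rm(\ref{id})} holds for $v'=v$.
\end{lm}
\begin{proof}
Take $0\le\phi_l\in C_c^\infty(\Omega)$ converging to $|v|$ in $H^1_0$ and q.e. Choose open sets $U_l$ with $\mbox{cap}(U_l)\le4^{-l}$ such that $z$ is bounded and $W$ is integrable on $\mbox{supp}\,\phi_l\setminus U_l$. The equilibrium potentials $e_l$ of $U_l$ tend to $0$ in $H^1_0$ and q.e. Then (\ref{id}) holds for
\[
v_l=(1-e_l)T_{\phi_l}(v)=\eta_lv,\qquad0\le\eta_l\le1 .
\]
The sequence $v_l$ is bounded in $H^1_0$ and converges to $v$ q.e., hence also weakly. So the terms with $\xi$ and $\sigma$ converge, and $\int\eta_l\la F,v\ra$ stays bounded. Fatou's lemma gives $\la F,v\ra^-\in L^1$, and we conclude by dominated convergence.
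\end{proof}

In particular, in (c) the requirement $|F||v|\in L^1$ can be weakened to $\la F,v\ra^+\in L^1$.

\begin{lm}\label{linear}
If $F\in L^1$, then $u=R\mu+RF$ solves $(F,\mu)$.
\end{lm}
\begin{proof}
Mollify $\mu+F$ and test the resulting equation with $T_k$ of its solution. This bounds the truncations in $H^1_0$, which gives (a) in the limit. Lemma \ref{classD} gives (b). Condition (c) follows from (\ref{ren}), applied to the positive and negative parts of the components of $\mu+F$, and from Lemma \ref{test} with $z=R(|\mu|+|F|)$.
\end{proof}

\begin{lm}\label{kato}
Let $u_i$ solve $(F_i,\mu_i)$, $i=1,2$, and let $w=u_1-u_2$. Let $0\le\gamma\in L^1$ and $\rho=C_0+z$ with $C_0\ge0$, $z\in\PP$. If $\la F_1-F_2,w\ra\le\gamma|w|$ on $\{|w|>\rho\}$, then
\[
|w|\le p:=\rho+R\gamma+R|\mu_1-\mu_2| .
\]
\end{lm}
\begin{proof}
Fix $\ve>0$. By (b) there are $C>0$ and $\nu\ge0$ with $\|\nu\|\le\ve$ such that $|u_1-R\mu_1|+|u_2-R\mu_2|\le C+R\nu$. Put
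\[
Z=R\nu+\ve R(|\mu_1|+|\mu_2|),\qquad q=p+R\nu+Z,\qquad\phi=(|w|-q)^+,
\]
and $v=\phi\hat w=w-T_q(w)$.

We first check that $v\in\VV$. Since $|w|\le C+R\nu+p$, we have $Z<C$ on $\{\phi>0\}$. On $\{Z<2C\}$ the function $|u_1|+|u_2|$ is bounded by some $k>C_0$. Hence, with $\tilde w=T_k(u_1)-T_k(u_2)$,
\[
v=\min\{1,(2-Z/C)^+\}\,\big(\tilde w-T_{\min\{q,k\}}(\tilde w)\big)\in\VV .
\]
Moreover, $u_1$, $u_2$ and $q$ are bounded on $\{v\ne0\}$, and $\la F_1-F_2,v\ra\le\gamma\phi$.

By Lemma \ref{test} with $W=|F_1|+|F_2|$ we may test the difference of the two equations with $v$. On $\{\phi>0\}$,
\[
\nabla w\cdot\nabla v=\nabla|w|\cdot\nabla\phi+\phi|w||\nabla\hat w|^2 .
\]
Therefore
\[
\int\nabla|w|\cdot\nabla\phi\le\int\gamma\phi+\int\phi\,d|\mu_1-\mu_2|_d\le\int\nabla q\cdot\nabla\phi,
\]
where the last step is (\ref{ren}) for $q-C_0$. Thus $\int|\nabla\phi|^2=0$ and $|w|\le q$. Finally, $q\to p$ in $L^1$ as $\ve\to0$.
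\end{proof}

By Lemmas \ref{linear} and \ref{kato}, a function $u$ with $f(u)\in L^1$ is a solution of (\ref{P}) if and only if $u=R\mu+Rf(u)$.

\section{Existence and uniqueness of solutions}

From now on $f$ satisfies (A2)--(A4), so that $f(x,0)=0$, and we write $h=R|\mu|$. Lemma \ref{kato} with $\rho=\gamma=0$ gives uniqueness at once.

\begin{stw}\label{unique}
If $f$ is monotone and $u_i$ is a solution of {\rm(\ref{P})} with datum $\mu_i$, then $|u_1-u_2|\le R|\mu_1-\mu_2|$.
\end{stw}

\begin{stw}\label{apriori}
Let $u$ be a solution of {\rm(\ref{P})}. Then $|u|\le h$. If $\psi:\BR^n\to\BR^n$ is bounded and Lipschitz, $\psi(0)=0$, $\la\psi(y)-\psi(y'),y-y'\ra\ge0$ and $\la f(u),\psi(u)\ra\le0$, then
\begin{equation}\label{psi}
\int\nabla u\cdot\nabla\psi(u)+\int|\la f(u),\psi(u)\ra|\le\|\psi\|_\infty\|\mu\| .
\end{equation}
Moreover, $u\in W^{1,q}_0(\Omega)$ for $1\le q<d/(d-1)$, and
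\begin{equation}\label{est}
\int|\nabla T_k(u)|^2\le k\|\mu\|,\qquad\int|\la f(u),\hat u\ra|\le\|\mu\|,\qquad\|u\|_{W^{1,q}_0}\le C(\Omega,q,\|\mu\|).
\end{equation}
\end{stw}
\begin{proof}
Lemma \ref{kato} with $u_2=0$ gives $|u|\le h$. Put
\[
E(k)=\int_{\{h<k\}}|\nabla u|^2,\qquad J(k)=\int_{\{h<k\}}|\nabla h|^2 .
\]
Testing with $(k-h)^+u=(k-T_k(h))T_k(u)$ and using (A4), we obtain
\[
\int_0^kE(s)\,ds=\int(k-h)^+|\nabla u|^2\le k\int T_k(h)\,d|\mu_d|+\frac12\int\nabla|T_k(u)|^2\cdot\nabla T_k(h).
\]
The first term on the right is $o(k^2)$. Since $T_k(h)$ is superharmonic and $|T_k(u)|^2\le T_k(h)^2$, the second is at most
\[
\int_{\{h<k\}}h|\nabla h|^2=kJ(k)-\int_0^kJ(s)\,ds=\frac{k^2}2\|\mu_c\|+o(k^2)
\]
by (\ref{asy}). Hence $\liminf_{k\to\infty}E(k)/k\le\|\mu_c\|$.

Difference quotients show that $\nabla u\cdot\nabla\psi(u)\ge0$. Testing with $(1-h/k)^+\psi(u)$ gives
\[
\int\Big(1-\frac hk\Big)^+\big(\nabla u\cdot\nabla\psi(u)+|\la f(u),\psi(u)\ra|\big)\le\|\psi\|_\infty\Big(\|\mu_d\|+\frac{\sqrt{E(k)J(k)}}k\Big).
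\]
Letting $k\to\infty$ along a suitable sequence we get (\ref{psi}).

Now take $\psi=T_k$. As $T_k$ is the projection onto a convex set, $|\nabla T_k(u)|^2\le\nabla u\cdot\nabla T_k(u)$, which gives the first estimate in (\ref{est}). Dividing (\ref{psi}) by $k$ and letting $k\to0$ gives the second. For the third we argue as in \cite{B6}. For $1\le s<d/(d-2)$ we have $h\in L^s$, so
\[
|\{|\nabla u|>\lambda\}|\le k\|\mu\|\lambda^{-2}+\|h\|_{L^s}^sk^{-s}.
\]
The choice $k=\lambda^{2/(s+1)}$ bounds $\nabla u$ in $L^q$ for $q<2s/(s+1)$. Thus the truncations $T_k(u)$, which converge to $u$, are bounded in $W^{1,q}_0$ for every $q<d/(d-1)$.
\end{proof}

\begin{lm}\label{limit}
Let $u_j$ be a solution of {\rm(\ref{P})} with data $(f_j,t_j\mu)$, where $0<t_j\le1$, $t_j\to1$, and either $f_j=T_j\circ f$ or $f_j=f$. Then a subsequence converges a.e. to a function $u$ satisfying {\rm(a)} and {\rm(c)} with $F=f(u)$.
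\end{lm}
\begin{proof}
By Proposition \ref{apriori}, $|u_j|\le h$, and along a subsequence $u_j\to u$ a.e. and $T_k(u_j)\to T_k(u)$ weakly in $H^1_0$ for every $k$. This gives (a). Let $W=\bar f(\cdot,h)$, and let $v'\in\VV$ be such that $h\le k$ and $W$ is integrable on $\{v'\ne0\}$. On this set $\nabla u_j=\nabla T_k(u_j)$, and $f_j(u_j)\to f(u)$ in $L^1$ by dominated convergence. So the identity in (c) holds for $u$ and $v'$. Lemma \ref{test} completes the proof.
\end{proof}

\begin{tw}\label{main}
Assume {\rm(A1$'$)} and {\rm(A2)--(A4)}. Then {\rm(\ref{P})} has a solution $u$. It satisfies $|u|\le R|\mu|$ and {\rm(\ref{est})}. In particular, $u\in W^{1,q}_0(\Omega)$ for all $q<d/(d-1)$.
\end{tw}
\begin{proof}
Let $f_j=T_j\circ f$. The map $u\mapsto R\mu+Rf_j(u)$ is continuous on $L^1$ and has relatively compact range. By Schauder's theorem it has a fixed point $u_j$, which is a solution with data $(f_j,\mu)$ by Lemma \ref{linear}. Let $u$ be a limit given by Lemma \ref{limit}. It remains to check (b).

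By (A1$'$), the function $\gamma=\mathbf 1_{\{h>R\nu\}}\bar f(\cdot,h)$ is integrable. Since $|u_j-R\mu|\le2h$, on the set $\{|u_j-R\mu|>2R\nu\}$ we have $h>R\nu$, and therefore $|f_j(u_j)|\le\gamma$. Lemma \ref{kato}, applied to $u_j$ and $R\mu$ with $\rho=2R\nu$, yields
\[
|u_j-R\mu|\le R(2\nu+\gamma).
\]
The same bound holds for $u$, and the measure $2\nu+\gamma$ is diffuse. So (b) follows from Lemma \ref{classD}. The estimates come from Proposition \ref{apriori}.
\end{proof}

\begin{uw}\label{compare}
Let $\mu$ be diffuse. Up to the normalization of the Laplacian, our solutions are analytic solutions in the sense of \cite[Section 4]{K}. Indeed, $u$ is dominated by the potential $h$ of a diffuse measure. It coincides with $T_k(u)\in H^1_0(\Omega)$ on the finely open set $\{h<k\}$, and $\mbox{cap}(h\ge k)\to0$. By density, (c) holds for all $v\in H^1_0(U)$ whenever $U\subset\{h<k\}$ is finely open, $f(u)\in L^2(U)$ and $\mathbf 1_U\mu\in H^{-1}$.

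By \cite[Propositions 4.5, 4.6 and Remark 4.8]{K}, $u$ is then a probabilistic solution whose martingale part is the stochastic integral of $\nabla u$. Thus Theorem \ref{main} contains \cite[Theorem 3.5]{K}. For monotone $f$ the two notions of solution coincide by uniqueness.
\end{uw}

We now compare (\ref{P}) with a scalar equation. Let $G:\Omega\times[0,\infty)\to[0,\infty)$ be a Carath\'eodory function, nondecreasing in the second variable, with $G(x,0)=0$ and $G(\cdot,s)\in qL^1_{loc}$ for all $s$. Let $\FF(G)$ be the set of $f$ satisfying (A3), (A4) and
\[
|f(x,y)|\le C\,G(x,|y|)+a(x)\quad\mbox{for some constant $C$ and some }a\in L^1 .
\]
It contains $f_G(x,y)=-G(x,|y|)\hat y$. We say that $G$ is \emph{doubling} if $G(x,2s)\le C\,G(x,s)+a(x)$ for some $C$ and $a\in L^1$. A bounded measure $\sigma\ge0$ is \emph{good} if there is a scalar function $v$ with $f_G(v)\in L^1$ and $v=R\sigma+Rf_G(v)$. The zero measure is good.

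\begin{lm}\label{good}
If there is $s:\Omega\to[0,\infty)$ with $G(\cdot,s)\in L^1$ and $(R\sigma-s)^+\in\DD$, then $\sigma$ is good.
\end{lm}
\begin{proof}
Let $v_j$ be a scalar solution with data $(T_j\circ f_G,\sigma)$, and let $v$ be a limit given by Lemma \ref{limit}. Choose $\rho=C+R\nu\ge(R\sigma-s)^+$ with $\|\nu\|\le\ve$. We have $w=v_j-R\sigma\le0$, and $v_j<s$ on $\{|w|>\rho\}$. On this set, therefore, $T_j(f_G(v_j))\,w\le G(\cdot,s)|w|$. Lemma \ref{kato} gives $|v_j-R\sigma|\le\rho+RG(\cdot,s)$. Hence $v-R\sigma\in\DD$, and $v$ is a solution. By (\ref{est}), $f_G(v)\in L^1$.
\end{proof}

\begin{tw}\label{scalar}
Let $f\in\FF(G)$. Problem {\rm(\ref{P})} has a solution in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $c|\mu_c|$ is good for some $c>1$,
\item[\rm(ii)] $|\mu_c|$ is good and $G$ is doubling,
\item[\rm(iii)] $|\mu_c|$ is good and $f$ is monotone.
\end{enumerate}
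Conversely, if {\rm(\ref{P})} has a solution for $f=f_G$, then $|\mu_c|$ is good.
\end{tw}
\begin{proof}
Let $v$ be the scalar solution with datum $c|\mu_c|$, where $c=1$ in case (ii). Then $|v|\ge ch-R\nu$ with the diffuse measure $\nu=c|\mu_d|+G(\cdot,|v|)$. In case (i), $h\le|v|$ on $\{h>R\nu/(c-1)\}$. In case (ii), $h\le2|v|$ on $\{h>2R\nu\}$. In both cases (A1$'$) holds and Theorem \ref{main} applies.

In case (iii), part (i) provides a solution $u_t$ with datum $t\mu$ for each $0<t<1$. Let $u$ be a limit given by Lemma \ref{limit} as $t\to1$. By Proposition \ref{unique}, $|u-u_t|\le(1-t)h$. Hence
\[
|u-R\mu|\le|u_t-tR\mu|+2(1-t)R|\mu|
\]
for every $t<1$, which implies (b).

Conversely, let $u$ be a solution for $f=f_G$. By (\ref{est}), $G(\cdot,|u|)\in L^1$. Moreover,
\[
R|\mu_c|-|u|\le(R|\mu|-|R\mu|)+|u-R\mu|,
\]
and the right-hand side belongs to $\DD$ by Lemma \ref{classD} and (b). It remains to apply Lemma \ref{good} with $s=|u|$.
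\end{proof}

For smooth $\Omega$ the good measures are known in two classical cases. If $G=s^p$, $p>1$, they are those vanishing on sets of zero $W^{2,p'}$-capacity \cite{BP}. If $d=2$ and $G=e^s-1$, they are those with no atom of mass greater than $4\pi$ \cite{V,BMP}. Theorem \ref{scalar} therefore gives the following.

\begin{wn}
Let $\Omega$ be smooth.
\begin{enumerate}
\item[\rm(i)] Problem {\rm(\ref{P})} is solvable for all $f\in\FF(s^p)$ if and only if $|\mu_c|$ vanishes on sets of zero $W^{2,p'}$-capacity.
\item[\rm(ii)] Let $d=2$. If $|\mu(\{x\})|<4\pi$ for all $x$, then {\rm(\ref{P})} is solvable for all $f\in\FF(e^s-1)$. It is solvable for all monotone $f$ in this class if and only if $|\mu(\{x\})|\le4\pi$ for all $x$.
\end{enumerate}
\end{wn}

We leave open the case of atoms of mass exactly $4\pi$ with non-monotone $f$. For general $G$, however, one cannot take $c=1$ in Theorem \ref{scalar}(i).

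\begin{prz}\label{spiral}
Let $\Omega$ be the unit ball in $\BR^3$, identify $\BR^2$ with $\mathbb C$, and let $\mu=\delta_0$. Write $r=|x|$ and $\tau=\log(1/r)$, so that $h=(1-r)/(4\pi r)$. Let $\chi$ be continuous and nondecreasing, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Put
\[
G(x,s)=\mathbf 1_{\{\tau>5\}}\frac s{r^2\tau}\,\chi\big(\sqrt\tau\,(s/h-1)\big),\qquad f(x,y)=i\,G(x,|y|)\hat y .
\]
Then $f\in\FF(G)$, and $\delta_0$ is good by Lemma \ref{good} with $s=(1-2/\sqrt\tau)^+h$. We claim that (\ref{P}) has no solution.

Suppose that $u$ is one. Then $|u|\le h$, and away from $0$ we have $-\Delta u=F:=f(u)$ with $|F|\le r^{-3}\tau^{-1}\mathbf 1_{\{\tau>5\}}$. Interior estimates give $|\nabla u|\le Cr^{-2}$. Let $m(\tau)=-\int_{\partial B_r}\partial_ru$, which is bounded. Green's formula outside $B_\rho$, with $\rho\to0$, yields
\[
u(x)=m(\tau)h(x)+\int_{|y|>r}\mathsf G(x,y)F\,dy+\int_{|y|<r}\big(\mathsf G(x,y)-\mathsf G(x,0)\big)F\,dy .
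\]
Splitting at $|y|=r/2$ and $|y|=2r$, we see that both integrals are $O(1/(r\tau))$. Thus
\[
u/h=m(\tau)+O(1/\tau)\quad\mbox{as }\tau\to\infty .
\]
The mean of a potential $R\nu$ over $\partial B_r$ is at most $\|\nu\|h$, so (b) forces $m(\tau)\to1$. On the other hand,
\[
m'(\tau)=-r\int_{\partial B_r}F=-i\,\bar\chi(\tau)\,m(\tau)/\tau+O(\tau^{-2}),
\]
where $\bar\chi\in[0,1]$ is the spherical mean of $\chi(\sqrt\tau\,(|u|/h-1))$. Hence $(|m|^2)'=O(\tau^{-2})$, and so $|u|/h=1+O(1/\tau)$. Consequently $\bar\chi=1$ for large $\tau$. Then $m(\tau)e^{i\log\tau}$ converges, which contradicts $m(\tau)\to1$.
\end{prz}

\section{Integrability of the nonlinear term}

Let $w^*$ denote the decreasing rearrangement of $|w|$. We have
\[
Q(w):=\int_\Omega\int_\Omega\min\{|w(x)|,|w(x')|\}^2\,dx\,dx'=2\int_0^{|\Omega|}s\,w^*(s)^2\,ds,
\]
and $L^{1,2}$ is the space of functions with $Q(w)<\infty$. Note that $(s\,w^*(s))^2\le Q(w)$.

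\begin{tw}\label{lorentz}
Let $f$ be monotone and independent of $x$. If $\mu$ is any bounded measure and $u$ is a solution of {\rm(\ref{P})}, then
\[
Q(f(u))\le\|\mu\|^2 .
\]
In particular, $|\{|f(u)|>\lambda\}|\le\|\mu\|/\lambda$ for all $\lambda>0$. The constant $1$ is best possible.
\end{tw}
\begin{proof}
Let $g=-f$, $S=|\Omega|$ and $w=\min\{|g(u)|,M\}$ for a fixed $M>0$. Define
\[
H(a)=\int_0^S\min\{a,w^*(s)\}^2\,ds,\qquad\mbox{so that}\quad\int H(|g(u)|)=Q(w).
\]
We shall construct a monotone map $\psi$ with $\la g,\psi\ra\ge H(|g|)$ and $|\psi|$ at most about $Q(w)^{1/2}$, and insert it in (\ref{psi}).

Fix $N\ge1$ and let $c=S/N$, $\theta_0=L_0=0$, and
\[
\theta_j=\frac1N+\int_{S-jc}^Sw^*(s)^2\,ds,\qquad L_j^2=L_{j-1}^2+2c\theta_j,\qquad1\le j\le N .
\]
Let $\mathcal N_j$ be the normal cone of the closed ball $\{|p|\le L_j\}$. Define multivalued maps by
\[
\psi_0=0,\qquad\psi_j=\big((\psi_{j-1}+cg)^{-1}+\mathcal N_j\big)^{-1}.
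\]
Recall that the sum of two maximal monotone operators is maximal monotone if the domain of one meets the interior of the domain of the other \cite[Chapter II]{Br}. By induction, $\psi_j$ is maximal monotone, $0\in\psi_j(0)$, and $|\psi_j|\le L_j$. We claim that
\begin{equation}\label{ind}
\la g(y),p\ra\ge\min_{0\le i\le j}\big(\theta_i+(j-i)c\,|g(y)|^2\big)\quad\mbox{for all }p\in\psi_j(y).
\end{equation}

This is clear for $j=0$. If $j\ge1$ and $p\in\psi_j(y)$, then
\[
y=z+tp,\qquad p=p'+cg(z),\qquad p'\in\psi_{j-1}(z),\qquad t\ge0,
\]
and $|p|=L_j$ if $t>0$. If $t=0$, then $\la g(y),p\ra=\la g(y),p'\ra+c|g(y)|^2$, and the induction hypothesis applies. If $t>0$, then $\la g(y)-g(z),p\ra\ge0$ by monotonicity, so
\[
\la g(y),p\ra\ge\frac{\la p-p',p\ra}c\ge\frac{|p|^2-|p'|^2}{2c}\ge\theta_j .
\]
This proves (\ref{ind}).

Splitting the integral defining $H$ at $s=(N-i)c$, we see that $H(a)\le\theta_i+(N-i)ca^2$ for every $i$. Hence $\la g(y),p\ra\ge H(|g(y)|)$ for $p\in\psi_N(y)$.

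Let $\psi^\ve$ be the Yosida approximation of $\psi_N$. It is Lipschitz and monotone, $\psi^\ve(0)=0$, $|\psi^\ve|\le L_N$, and $\psi^\ve(y)\in\psi_N(z)$ for $z=y-\ve\psi^\ve(y)$. Using the monotonicity of $g$ once more,
\[
\la g(y),\psi^\ve(y)\ra\ge\la g(z),\psi^\ve(y)\ra\ge H(|g(z)|)\ge0 .
\]
We apply (\ref{psi}) to $\psi^\ve$ and let $\ve\to0$. By Fatou's lemma, $Q(w)\le L_N\|\mu\|$. As $N\to\infty$,
\[
L_N^2=2c\sum_{j=1}^N\theta_j\to2\int_0^S\int_s^Sw^*(s')^2\,ds'\,ds=Q(w).
\]
Since $Q(w)$ is finite, $Q(w)\le\|\mu\|^2$. It remains to let $M\to\infty$.

For sharpness, let $f(y)=-jy$ and $\mu=\mathbf 1_\Omega e$ with $|e|=1$. Then $-f(u)=j(j-\Delta)^{-1}\mu\to\mu$ in $L^2$ as $j\to\infty$, and $Q(\mu)=\|\mu\|^2$.
\end{proof}

We turn to the optimality of $L^{1,2}$. We may assume that $0\in\Omega$. Let $B_{r_j}$ be the ball about $0$ of volume $2^{-j}$ and let $A_j=B_{r_j}\setminus B_{r_{j+1}}$, $j\ge0$. With $\Gamma$ the fundamental solution of $-\Delta$, put
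\[
t(x)=\Gamma(|x|)-\Gamma(r_0),\qquad t_j=\Gamma(r_j)-\Gamma(r_0).
\]
The differences $t_{j+1}-t_j$ are positive and nondecreasing. We identify a function $U$ on $[0,\infty)$ with the radial function $U(t(x))$. Then
\begin{equation}\label{radial}
\Delta U=|\nabla t|^2U'',\qquad\int_{A_j}|\nabla t|^2U\,dx=\int_{t_j}^{t_{j+1}}U\,dt .
\end{equation}
Fix $\eta\in C_c^\infty(\Omega\cap B_{r_0})$ equal to $1$ near $0$.

\begin{lm}\label{curve}
Let $U\in W^{2,\infty}_{loc}([0,\infty);\BR^2)$ satisfy $|U|\to\infty$ and $U'\to0$ at infinity, and $\int^\infty|U'|^2/|U|^2\,dt<\infty$. Let $u=\eta U$, and suppose that $\mu:=-\Delta u-f(u)$, computed a.e., is integrable. Then $u$ is a solution of {\rm(\ref{P})}.
\end{lm}
\begin{proof}
Near $0$ we have $|\nabla T_k(u)|\le k|\nabla u|/|u|$, which is square integrable by (\ref{radial}). Since a point has zero capacity, (a) follows. As $U'\to0$, we have $|u|\le C_\ve+\ve R\delta_0$ for every $\ve>0$. Together with Lemma \ref{classD} this gives (b). The test functions in (c) vanish near $0$, so (c) is an integration by parts.
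\end{proof}

\begin{tw}\label{optimal}
Let $n\ge2$ and let $\varphi\ge0$ be a nonincreasing function on $(0,1)$ with $\int_0^1s\varphi(s)^2\,ds<\infty$. There exist a convex $\Phi\in C^\infty(\BR^n)$ with $\nabla\Phi(0)=0$ and $\mu\in L^1$ such that the solution $u$ of {\rm(\ref{P})} with $f=-\nabla\Phi$ has compact support and satisfies
\[
f(u)^*(s)\ge\varphi(s)\quad\mbox{for all small }s>0 .
\]
\end{tw}
\begin{proof}
By adding zero components we may assume that $n=2$. We first construct a curve $U=(a,b)$ with $\Delta b$ large and of alternating sign. We then find $\Phi$ such that $\nabla\Phi(U)-\Delta U$ is integrable.

\emph{Step 1: the curve.} For $j\ge0$ put
\[
q_j=2^{-j}\varphi(2^{-j-3})+(j+1)^{-2/3},\qquad\beta_j=q_j+q_{j+1},\qquad\lambda_j=2^{j+1}\beta_j .
\]
Then $\beta\in\ell^2$, the sequence $\lambda_j$ is nondecreasing, and $\lambda_j\ge\varphi(2^{-j-3})$. Let $M_0=\beta_0$ and
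\[
M_j=\beta_j+\max_{0\le i<j}\frac1{j-i}\sum_{k=i}^{j-1}\beta_k\quad(j\ge1),\qquad p_j=\Big(\sum_{k\ge j}M_k^2\Big)^{1/2}.
\]
By the Hardy--Littlewood maximal theorem, $M\in\ell^2$. Thus
\[
p_j\downarrow0,\qquad p_j\ge M_j,\qquad\sum_jM_j^2/p_j\le2p_0 .
\]
Also $M_jt_j\ge(j+1)^{-2/3}jt_1\to\infty$.

Let $a,b\in C^1([0,\infty))$ vanish at $0$, have constant Laplacian on each $A_j$, and satisfy
\[
a'(0)=p_0,\qquad a'(t_{j+1})=p_j,\qquad b'(t_j)=(-1)^jq_j .
\]
By (\ref{radial}), $\Delta a$ is integrable and $\Delta b=(-1)^{j+1}\lambda_j$ on $A_j$. Moreover, $a'\ge p_j$ on $[0,t_{j+1}]$ and $|b'|\le\beta_j$ on $[t_j,t_{j+1}]$. Hence $|b'|\le a'\le p_0$, $a'\to0$, $a(t_j)\ge M_jt_j\to\infty$, and $|U'|^2/|U|^2\le2p_0a'/a^2$. So $U$ is as in Lemma \ref{curve}.

For $0\le t<t_j$, the lengths of the intervals $[t,t_j]\cap[t_k,t_{k+1}]$ are nondecreasing in $k<j$. The mean of $|b'|$ over $[t,t_j]$ is therefore at most a convex combination of the means in the definition of $M_j$. It follows that
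\begin{equation}\label{bmean}
|b(t_j)-b(t)|\le M_j(t_j-t),\qquad0\le t<t_j .
\end{equation}

\emph{Step 2: a piecewise affine function.} Put $g_0=0$ and, for $j\ge1$,
\[
g_j=\big(P_j,(-1)^{j+1}\lambda_j\big),\qquad P_j=4\sum_{i=1}^j\lambda_iM_i/p_i .
\]
Then
\begin{equation}\label{Psum}
\sum_{j\ge1}P_j|A_j|=8\sum_{i\ge1}\beta_iM_i/p_i<\infty .
\end{equation}
Define affine functions by $\ell_0=0$ and $\ell_j(y)=\ell_{j-1}(y)+\la g_j-g_{j-1},y-U(t_j)\ra$. By (\ref{bmean}), for $0\le t<t_j$,
\begin{equation}\label{before}
(\ell_j-\ell_{j-1})(U(t))\le(-4\lambda_jM_j+2\lambda_jM_j)(t_j-t)<0 .
\end{equation}
Taking $t=0$ and using $|g_j-g_{j-1}|\le6\lambda_j$, we get
\[
(\ell_j-\ell_{j-1})(y)\le\lambda_j(6|y|-2M_jt_j).
\]
Hence $\ell_j(0)<0$ for $j\ge1$, and $\ell_j\to-\infty$ locally uniformly.

Next, let $\Lambda(t)=\ell_i(U(t))$ for $t\in[t_i,t_{i+1}]$. This is a continuous function. The difference $\Lambda-\ell_k(U)$ vanishes at $t_{k+1}$, and on $(t_i,t_{i+1})$ with $i>k$ its derivative is
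\[
\la g_i-g_k,U'\ra\ge4\lambda_iM_i-2\lambda_i\beta_i>0 .
\]
Together with (\ref{before}) this shows that
\begin{equation}\label{gap}
\ell_j(U(t))>\max_{k\ne j}\ell_k(U(t)),\qquad t_j<t<t_{j+1}.
\end{equation}

\emph{Step 3: smoothing.} We use the standard regularized maximum. Let $\omega_j$ be independent random variables with a smooth density supported in $[0,1]$, let $\ve_j\in(0,1)$, and put
\[
\Phi(y)=\mathbb E\max_{j\ge0}\big(\ell_j(y)-\ve_j\omega_j\big).
\]
Only the indices with $\ell_j(y)\ge-1$ matter, and locally there are finitely many of them. Hence $\Phi$ is smooth and convex, and $|\nabla\Phi(U)|\le C_j$ on $A_j$ with $C_j$ independent of $\ve_0,\ve_1,\dots$

Moreover, $\nabla\Phi=g_j$ wherever $\ell_j-\ve_j>\max_{k\ne j}\ell_k$. So $\nabla\Phi(0)=0$ if $\ve_0$ is small. By (\ref{gap}) we can choose each $\ve_j$ so small that $\nabla\Phi(U)=g_j$ on at least half of $A_j$ and
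\[
\int_{A_j}|\nabla\Phi(U)-g_j|\le2^{-j}.
\]

Let $u=\eta U$ and $\mu=-\Delta u+\nabla\Phi(u)$. This function is bounded away from the origin, and on $A_j$ with $j$ large,
\[
\mu=(P_j-\Delta a,\,0)+\big(\nabla\Phi(U)-g_j\big).
\]
By (\ref{Psum}), $\mu\in L^1$. By Lemma \ref{curve} and Proposition \ref{unique}, $u$ is the unique solution of (\ref{P}). Finally, for large $j$ we have $|f(u)|\ge\lambda_j$ on a set of measure $2^{-j-2}$. Thus $f(u)^*(s)\ge\varphi(2^{-j-3})\ge\varphi(s)$ for $2^{-j-3}\le s<2^{-j-2}$.
\end{proof}

\begin{wn}\label{notL1}
For $n\ge2$ there are $\mu\in L^1$ and a smooth monotone $f$, independent of $x$, such that the unique solution of {\rm(\ref{P})} satisfies $f(u)\notin L^1_{loc}(\Omega)$. In particular, there is no function $v$ with $f(v)\in L^1$ and $v=R\mu+Rf(v)$.
\end{wn}
\begin{proof}
Take $\varphi(s)=1/(s\log(e/s))$ in Theorem \ref{optimal}. The last assertion follows from Lemma \ref{linear} and Proposition \ref{unique}.
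\end{proof}

\begin{uw}
By (\ref{est}), the condition $\la f(x,y),y\ra\le-\alpha|f(x,y)||y|$ gives $\|f(u)\|_{L^1}\le\|\mu\|/\alpha$. This is how the uniform angle condition in \cite[Proposition 4.11]{K} has to be read. The condition $\la f(x,y),y\ra\le-\alpha|y|^2$ printed there does not suffice, as one sees by replacing $f$ by $f-\alpha y$ and $\mu$ by $\mu+\alpha u$ in Corollary \ref{notL1}.
\end{uw}

The last example shows that both hypotheses on $f$ in Theorem \ref{lorentz} are needed.

\begin{prz}\label{none}
Let $n=2$ and let $\varphi\ge0$ be any nonincreasing function on $(0,1)$. Put $a=\sqrt{1+t}$. On $[t_j,t_{j+1}]$ let
\[
b=K_j\kappa_j^{-2}\zeta_j(t)\sin(\kappa_jt),
\]
where $\zeta_j\in C_c^\infty(t_j,t_{j+1})$ equals $1$ on most of the interval. As $\kappa_j\to\infty$, this function tends to $0$ in $C^1$ while its Laplacian stays bounded. Choosing first $K_j$ and then $\kappa_j$ large, we can arrange that $|\Delta b|\ge\varphi(2^{-j-3})$ on half of $A_j$, that $b\Delta b$ is integrable, that $b'\to0$, and that $\int|b'|^2\,dt<\infty$.

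Write $\Delta b/a=\gamma(a)=V(x)$, where $\gamma\in C^\infty(\BR)$ and $V$ is extended by zero outside $B_{r_0}$. Let
\[
f(y)=\gamma(y_1)\,(y_2,-y_1)\qquad\mbox{or}\qquad f(x,y)=V(x)\,(y_2,-y_1).
\]
Both functions satisfy (A2)--(A4). The first is independent of $x$, and the second is linear and monotone in $y$. In both cases, for $u=\eta\,(a,b)$,
\[
-\Delta u-f(u)=(-\Delta a-b\Delta b/a,\,0)\quad\mbox{near }0 .
\]
This is integrable, so $u$ is a solution of (\ref{P}) with $\mu\in L^1$ by Lemma \ref{curve}. Since $|f(u)|\ge|\Delta b|$ near $0$, we have $f(u)^*(s)\ge\varphi(s)$ for all small $s$.
\end{prz}

\end{document}
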